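\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\concept}[1]{\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\nopagebreak\hfill\rule{1ex}{0.8em}\par\medskip}
\DeclareMathOperator{\E}{E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\binhash}{\emph{BinHash}}

\begin{document}

\title{A Short Proof for Path-Independent Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the assignment of jobs of known sizes to machines that fail
and recover, when the assignment may depend only on which machines are
up. Aspnes, Yang, and Yin showed that their algorithm \binhash{} keeps
both the makespan and the expected number of reassigned jobs within
constant factors of the ideal. We give a short, self-contained proof of
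their theorem for every value of the load factor. The proof compares
two nested sets of machines in one step, so it needs neither chains of
displaced bins nor a sum over single failures. It gives the same
makespan bound and lowers the best reassignment ratio from about $48.6$
to $10$. We also show that if the number of bins is chosen at random,
the special binning rule of \binhash{} can be dropped, and the makespan
ratio falls to $2$.
\end{abstract}

\section{Introduction}
\label{section-introduction}

Suppose that $n$ jobs, with \concept{sizes}
$p_0\ge p_1\ge\cdots\ge p_{n-1}\ge 0$, are to run on $m$ identical
machines, not all of which are working. A \concept{state} is a nonempty
set $S$ of available machines. A \concept{path-independent} algorithm
$A$ makes its random choices once, and these fix for every state $S$ an
assignment $A_S$ of the jobs to machines in $S$. We want each $A_S$ to
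be well balanced, and we want $A_S$ and $A_T$ to agree on most jobs
when $S$ and $T$ agree on most machines.

Aspnes, Yang, and Yin~\cite{AspnesYY2006} introduced this problem as a
model of route selection in BGP. Their algorithm \binhash{} has a
\concept{load factor} $\alpha\in(0,1)$. It packs the jobs into about
$\alpha|S|$ bins and hashes the bins to distinct machines. Their main
result~\cite[Theorem~10]{AspnesYY2006} is that its makespan is always
at most $1+2/\alpha$ times the optimum, and that the expected number of
jobs it moves between any two states $S$ and $T$ is at most
\begin{equation}
\label{eq-original}
2\left(1+\frac{4(2-\alpha)}{\alpha(1-\alpha)}\right) r^*(S,T),
\qquad\text{where}\quad
r^*(S,T)=n\left(1-\frac{|S\cap T|}{\max(|S|,|T|)}\right).
\end{equation}

The original proof of~\eqref{eq-original} removes one machine at a
time. For each removal it identifies two bins that may merge, bounds a
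chain of displaced bins by a recurrence, and converts bins to jobs using
a uniform bound on the number of jobs in a bin. It then adds up the
removals in a harmonic sum and compares the resulting logarithm with
$r^*$.

We use two observations instead. Let $T\subseteq S$, however many
machines apart. First, the machines still free in $T$ are always among
those still free in $S$, so bin $i$ moves with probability exactly
$(|S|-|T|)/(|S|-i)$. Second, a job changes bins only if its bin
disappears, and bin $i$ never holds more than $n/(i+1)$ jobs.

\subsection{Our results}
\label{section-results}

\begin{itemize}
\item A short proof of the theorem of Aspnes, Yang, and Yin, for the
unmodified \binhash{} algorithm and all $n$, $\alpha$, $S$, and $T$.
The numerator $4(2-\alpha)$ in~\eqref{eq-original} improves to $1$.
This is Theorem~\ref{theorem-binhash}. Its proof occupies
Sections~\ref{section-measuring}--\ref{section-binhash} and uses no
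outside results.

\item A second algorithm, whose reassignment bound does not depend on
how the jobs are packed into bins. It has reassignment ratio $18$, and
makespan ratio $2$ with optimal packings or $3$ with greedy ones. It
appears in Section~\ref{section-random} and is not needed for
Theorem~\ref{theorem-binhash}.
\end{itemize}

\subsection{Related work}
\label{section-related-work}

Besides the model and the algorithm, we take two ideas
from~\cite{AspnesYY2006}: the averaging argument for the makespan, and
the reduction to nested states by the triangle inequality. The binning
rule of \binhash{} is the addressing rule of Litwin's linear
hashing~\cite{Litwin1980}. Choosing the first element of a set in a
random order is the basis of rendezvous
hashing~\cite{ThalerR1998} and min-wise hashing~\cite{BroderCFM2000}.

The closest later argument is due to Berger, Kuszmaul, Polak, Tidor,
and Wein~\cite[Section~2.1]{BergerKPTW2022}. They analyze the same
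hashing rule, for two sets that differ by one exchange, by comparing the
elements left free in the two runs. Bender, Kuszmaul, Shi, and
Silver~\cite{BenderKSS2026} use a similar comparison for two-choice
allocation. Lemma~\ref{lemma-hashing} is a version of this idea for
nested sets at any distance, where the invariant is just an inclusion.
Putting the single-exchange argument into the original proof would
replace the recurrence and leave the other steps in place. We know of
no other proof of the full theorem.

Consistent hashing with bounded
loads~\cite{MirrokniTZ2018,AamandKT2021} gives strong guarantees for
jobs of equal size. The weighted extension noted
in~\cite{MirrokniTZ2018} bounds the total weight moved,
whereas~\eqref{eq-original} counts jobs. Random sizes, which we use in
Section~\ref{section-random}, are a known way to resize
history-independent data structures; see Hartline
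\emph{et al.}~\cite{HartlineHMPR2005}.

\section{Measuring performance}
\label{section-measuring}

Throughout, $s=|S|$, $t=|T|$, and $P=\sum_j p_j$. The
\concept{makespan} of an assignment is the largest total size that it
puts on one machine. We write $\OPT$ for the least possible makespan on
$s$ machines, so that $\OPT\ge\max(p_0,P/s)$.

The \concept{reassignment cost} $r_A(S,T)$ counts the jobs $j$ with
$A_S(j)\ne A_T(j)$. As in~\cite{AspnesYY2006}, the states are fixed
independently of the random choices, and the expected cost is compared
with $r^*(S,T)$. It is enough to do this for nested states.

\begin{lemma}
\label{lemma-nested}
If $\E[r_A(S,T)]\le\gamma\, n(s-t)/s$ for all states $T\subseteq S$,
then $\E[r_A(S,T)]\le 2\gamma\, r^*(S,T)$ for all states $S$ and $T$.
\end{lemma}
\begin{proof}
Let $U=S\cup T$. Then $r_A(S,T)\le r_A(U,S)+r_A(U,T)$, and
\[
\E[r_A(U,S)]\le\gamma n\,\frac{|T\setminus S|}{|U|}
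\le\gamma n\left(1-\frac{|S\cap T|}{|T|}\right)\le\gamma\, r^*(S,T).
\]
The other term is symmetric.
\end{proof}

\section{Preference-based hashing}
\label{section-hashing}

Give each \concept{bin} $i=0,1,\ldots,m-1$ an independent, uniformly
random ranking of all the machines. In state $S$, bins
$0,1,\ldots,s-1$ choose in turn, each taking its favorite among the
machines of $S$ that are still free. Let $\mathcal{H}(i,S)$ be the
machine taken by bin $i$. This is the uniform hashing used by
\binhash. The choice made by bin $i$ does not depend on how many later
bins are in use.

\begin{lemma}
\label{lemma-hashing}
If $T\subseteq S$ and $0\le i<t$, then
\[
\Pr[\mathcal{H}(i,S)\ne\mathcal{H}(i,T)]=\frac{s-t}{s-i}.
\]
\end{lemma}
\begin{proof}
Let $S_i$ and $T_i$ be the sets of free machines in the two states just
before bin $i$ chooses, and let $x=\mathcal{H}(i,S)$. Suppose that
$T_i\subseteq S_i$, as is the case for $i=0$. If $x\in T_i$, then $x$
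is also the favorite in $T_i$ and is taken in both states. So
$x\notin T_{i+1}$ whether or not $x\in T_i$, and
$T_{i+1}\subseteq S_i\setminus\{x\}=S_{i+1}$.

Thus the inclusion holds at every turn, and bin $i$ moves exactly when
$x\in S_i\setminus T_i$. Given the rankings of the earlier bins, $x$ is
uniform over the $s-i$ machines of $S_i$, and $s-t$ of these lie
outside $T_i$.
\end{proof}

\section{Analysis of binning and hashing}
\label{section-binhash}

In state $S$, \binhash{} uses $b(s)=\max(1,\lfloor\alpha s\rfloor)$
bins and works as follows.
\begin{enumerate}
\item Binning stage: job $j$ goes to bin $i$, where $i$ is the largest
term less than $b(s)$ in the nondecreasing sequence
$j\bmod 1,\ j\bmod 2,\ j\bmod 4,\ j\bmod 8,\ \ldots$.
\item Hashing stage: the jobs in bin $i$ go to machine
$\mathcal{H}(i,S)$.
\end{enumerate}
Let $d_i$ be the least power of two greater than $i$. A number $i$
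occurs in the sequence for $j$ if and only if $j\bmod d_i=i$. So job
$j$ goes to the largest $i<b(s)$ with $j\in\{i,\,i+d_i,\,i+2d_i,\ldots\}$,
which is how the rule is stated in~\cite{AspnesYY2006}.

We need only the following facts about the number of bins:
\begin{equation}
\label{eq-b}
b(s)-1<\alpha s<b(s)+1,
\qquad\qquad
0\le b(s)-b(t)\le s-t\quad\text{for } t\le s.
\end{equation}
In particular $b(s)\le s$, so each bin has a machine to itself. We
begin with the makespan.

\begin{lemma}
\label{lemma-makespan}
In state $S$, every bin has total size at most $(1+2/\alpha)\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $h$ be the power of two with $h\le b(s)<2h$, so that
$2h\ge b(s)+1>\alpha s$. Since $j\bmod h<b(s)$, the bin of job $j$ is
$j\bmod d$ for some power of two $d\ge h$. Hence the jobs in one bin
are congruent modulo $h$. The first of them has size at most $p_0$.
Each later one, $j$, is no larger than the average job in the block
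$\{j-h+1,\ldots,j\}$, and these blocks are disjoint. The total is
therefore at most $p_0+P/h\le\OPT+(2/\alpha)\cdot\OPT$.
\end{proof}

Next we bound the reassignment cost $r_B$ of \binhash{} between nested
states.

\begin{lemma}
\label{lemma-reassignment}
If $T\subseteq S$, then
\[
\E[r_B(S,T)]\le
\left(1+\frac1\alpha+\frac1{1-\alpha}\right)\frac{n(s-t)}{s}.
\]
\end{lemma}
\begin{proof}
Divide the jobs into two groups according to their bin $i$ in state
$S$.

A job with $i<b(t)$ is in bin $i$ in state $T$ as well, by the binning
rule. Since $i<\alpha s$, Lemma~\ref{lemma-hashing} shows that it moves
with probability at most $\frac{1}{1-\alpha}\cdot\frac{s-t}{s}$.

Let $N$ be the number of jobs with $b(t)\le i<b(s)$; we charge for all
of them. Bin $i$ holds at most $n/(i+1)$ jobs: its jobs $j$ satisfy
$j\bmod d_i=i$, so the blocks $\{j-i,\ldots,j\}$ are disjoint subsets
of $\{0,\ldots,n-1\}$. By~\eqref{eq-b},
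\[
N\le\bigl(b(s)-b(t)\bigr)\,\frac{n}{b(t)+1}\le\frac{n(s-t)}{\alpha t}.
\]
Together with $N\le n$, this gives
$Ns=Nt+N(s-t)\le(1/\alpha+1)\,n(s-t)$. Now add the costs of the two
groups.
\end{proof}

The main theorem follows at once.

\begin{theorem}
\label{theorem-binhash}
Let $0<\alpha<1$. In every state, and for every outcome of its random
choices, \binhash{} has makespan at most $(1+2/\alpha)\cdot\OPT$. For
all states $S$ and $T$,
\[
\E[r_B(S,T)]\le 2\left(1+\frac{1}{\alpha(1-\alpha)}\right) r^*(S,T).
\]
\end{theorem}
\begin{proof}
No machine receives two bins, so Lemma~\ref{lemma-makespan} bounds the
makespan. Lemmas~\ref{lemma-nested} and~\ref{lemma-reassignment} bound
the reassignment cost, because
$\frac1\alpha+\frac1{1-\alpha}=\frac1{\alpha(1-\alpha)}$.
\end{proof}

Since $1<4(2-\alpha)$, this implies~\eqref{eq-original} for every
$\alpha$. At $\alpha=2-\sqrt2$, the best choice
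for~\eqref{eq-original}, the coefficient of $r^*$ drops from about
$48.6$ to $6+3\sqrt2\approx10.24$. At $\alpha=1/2$ it is $10$. Aspnes,
Yang, and Yin expected that a finer analysis would give a value near
$12$ in most cases.

\section{Algorithm based on a random number of bins}
\label{section-random}

The binary rule is there so that few jobs change bins when the number
of bins changes. If the number of bins is unlikely to change at all,
then any packing will do.

For each $b\le m$, fix a partition of the jobs into bins
$0,\ldots,b-1$ that minimizes the largest total size. Choose a
uniformly random ranking of $\{1,\ldots,3m\}$, independently of
$\mathcal{H}$. In state $S$, algorithm $R$ works as follows.
\begin{enumerate}
\item Binning stage: let $x_s$ be the top-ranked number in
$W_s=\{2s+1,\ldots,3s\}$, and use the partition into
$b=\lceil x_s/4\rceil$ bins.
\item Hashing stage: the jobs in bin $i$ go to machine
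$\mathcal{H}(i,S)$.
\end{enumerate}
Here $b>s/2$ and $b-1<3s/4$, so again $b\le s$.

\begin{theorem}
\label{theorem-random}
In every state, and for every outcome of its random choices, $R$ has
makespan at most $2\cdot\OPT$. For all states $S$ and $T$,
$\E[r_R(S,T)]\le 18\, r^*(S,T)$.
\end{theorem}
\begin{proof}
Merging the machines of an optimal schedule in pairs gives
$\lceil s/2\rceil\le b$ bins, each of total size at most $2\cdot\OPT$.
The fixed partition is no worse.

Now let $T\subseteq S$. We have $x_s=x_t$ unless the top-ranked number
in $W_s\cup W_t$ lies in only one of the two sets. At most
$2(s-t)+3(s-t)$ numbers do so, out of at least $s$. Hence
$\Pr[x_s\ne x_t]\le5(s-t)/s$. Given any ranking with $x_s=x_t$, the two
states use the same bins, all numbered below $3s/4$, and by
Lemma~\ref{lemma-hashing} each job moves with probability at most
$4(s-t)/s$. Apply Lemma~\ref{lemma-nested} with $\gamma=9$.
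\end{proof}

Optimal partitions are NP-hard to find, but the reassignment bound
holds for any fixed partitions. For a polynomial-time algorithm, put
each job in turn into a currently lightest bin~\cite{Graham1966}. That
bin holds at most $P/b\le2\cdot\OPT$ beforehand, so the makespan is at
most $3\cdot\OPT$. Both versions improve on both bounds
of~\cite[Theorem~10]{AspnesYY2006}, for every $\alpha$. The price is
that $R$ occasionally repacks all the jobs at once.

\section{Conclusions and future work}
\label{section-conclusions}

The guarantees of \binhash{} follow from an inclusion between sets of
free machines and from the spacing of the jobs within a bin. Comparing
distant states directly both shortens the proof and improves the
constants.

We have not tried to find the best reassignment ratio for a given
makespan ratio. A makespan ratio below $2$ would force a bijection
whenever $n$ unit jobs meet $n$ available machines. This is the
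worker--task assignment problem of~\cite{BergerKPTW2022}; see
Kuszmaul~\cite{Kuszmaul2023} for lower bounds. Our proofs also rely on
identical machines and on states chosen independently of the random
rankings. They do not address the questions raised
in~\cite{AspnesYY2006} about unequal machines and adaptive adversaries.

\end{document}
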